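\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PI}{\mathrm{P}_{\mathrm{I}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Dubrovin conjecture for the tritronqu\'ee solutions of $P_I$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costin, Huang and Tanveer proved that the tritronqu\'ee solution $y_t$ of $y''=6y^2+z$ has no poles in the closed sector $-3\pi/5\le\arg z\le\pi$ or in the disk $|z|<37/20$. We give a short proof of their theorem, with the larger disk $|z|\le 7/3$. A pole of $y_t$ yields two decaying solutions of one cubic oscillator. Integrating by parts along two straight lines, we obtain an inequality for the pole which excludes both the sector and the disk. No numerical approximation of $y_t$ is involved.
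\end{abstract}
\maketitle

\section{Introduction and main result}

The tritronqu\'ee solutions of the Painlev\'e equation $\PI$ describe the focusing nonlinear Schr\"odinger equation near a point of gradient catastrophe. In this connection Dubrovin, Grava and Klein \cite{DGK} conjectured that the sector of width $8\pi/5$ in which such a solution is asymptotically free of poles contains no poles at all. Partial results were obtained by Joshi and Kitaev \cite{JK}, and the poles were related to the cubic oscillator by Masoero \cite{Masoero} (see also \cite{Nov}). The conjecture was proved by Costin, Huang and Tanveer \cite{CHT}. They construct explicit approximate solutions in several regions and control the errors by contraction arguments with numerical constants. We know of no other proof. Our aim is to give one that can be checked by hand in a few pages.

We keep the normalization of \cite{CHT},
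\begin{equation}\label{eq:p1}
y''=6y^2+z,
\end{equation}
and take two classical facts from the literature.
\begin{itemize}
\item[(a)] Every solution of \eqref{eq:p1} is meromorphic in $\CC$ (see \cite{GLS}).
\item[(b)] Exactly one solution, the \emph{tritronqu\'ee} $y_t$, satisfies
\[
y_t(z)=i\sqrt{z/6}\,\bigl[1+O(z^{-5/2})\bigr]
\]
as $z\to\infty$ along each ray with $-3\pi/5<\arg z<\pi$ (see \cite{Boutroux}, \cite{JK}).
\end{itemize}
The other four tritronqu\'ees are rotations of $y_t$. Since $7/3>37/20$, the following statement contains \cite[Theorem 1]{CHT}.

\begin{Theorem}\label{Thm1}
The function $y_t$ is analytic at every point of
\[
\Bigl\{z\ne0:\ -\tfrac{3\pi}{5}\le\arg z\le\pi\Bigr\}\cup\Bigl\{z:\ |z|\le\tfrac73\Bigr\}.
\]
\end{Theorem}

\begin{Corollary}
The Dubrovin conjecture is true.
\end{Corollary}

\subsection{Strategy of the proof}
The function $u(x)=e^{2\pi i/5}y_t(e^{i\pi/5}x)$ satisfies
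\begin{equation}\label{eq:u}
u''=6u^2-x,
\end{equation}
and, along each ray with $|\arg x|<4\pi/5$,
\begin{equation}\label{eq:uasym}
u(x)=-\sqrt{x/6}+O(x^{-2}).
\end{equation}
By (a), it is enough to show that every pole $a$ of $u$ has $|a|>7/3$ and $|\arg a|>4\pi/5$. Substitution in \eqref{eq:u} shows that near such a pole
\begin{equation}\label{eq:laurent}
u=\frac1{\tau^2}+\frac{a}{10}\tau^2+\frac16\tau^3+b\tau^4+O(\tau^5),\qquad \tau=x-a,
\end{equation}
for some $b\in\CC$. We attach to the pole the cubic oscillator
\begin{equation}\label{eq:osc}
f''(\lambda)=V(\lambda)f(\lambda),\qquad V(\lambda)=4\lambda^3-2a\lambda-28b.
\end{equation}

In \S\ref{S2} we show that \eqref{eq:osc} has a solution $f_+$ that decays at both ends of every line with direction in $(\pi/5,2\pi/5)$, and a solution $f_-$ that does so for directions in $(-2\pi/5,-\pi/5)$. This fact is due to Masoero \cite[\S2]{Masoero}, who deduced it from Kapaev's Stokes multipliers for the tritronqu\'ee \cite{Kapaev}. To keep the paper self-contained we derive it directly from \eqref{eq:uasym}.

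The new step is in \S\ref{S3}. We restrict $f_+$ and $f_-$ to two lines through a point $m$, with directions differing by $2\pi/3$, and write down the energy identity on each. After multiplication by a suitable phase the cubic term is real, so it disappears from the imaginary part of the identity. What is left is the energy of a harmonic oscillator. The unknown $b$ enters the two identities through the same real number, and can be eliminated. If $a$ were in the sector, taking $m$ at or near a critical point of $V$ would make this number both positive and negative. A different choice of $m$ gives the disk (\S\ref{S4}).

Energy identities on complex paths are the Green's transform of Hille \cite[\S11.3]{Hille}. Their use on rotated lines, with the phase chosen to remove the leading term, is taken from Shin \cite[\S2]{Shin}, who confined the eigenvalues of a single $\mathcal{PT}$-symmetric oscillator to a sector in this way. What we add is the pairing of two such identities and the choice of the lines. For $\mathrm{P}_{\mathrm{II}}$, a pole-free region was obtained from a different estimate on an associated linear problem by Bertola \cite{Bertola}.

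\begin{Note}
(i) The radius $7/3$ is close to optimal, but it is not a new bound: Adali and Tanveer \cite{AT}, extending the method of \cite{CHT}, located the nearest pole at distance $2.3841\ldots$ from the origin.

(ii) Apart from its main theorem, \cite{CHT} contains enclosures of $y_t(0)$ and $y_t'(0)$. Our argument neither uses nor produces these values.
\end{Note}

\section{The cubic oscillator at a pole of the tritronqu\'ee}\label{S2}

\begin{Proposition}[cf.\ \cite{Masoero}]\label{Posc}
Let $a$ be a pole of $u$, and let $b$ be as in \eqref{eq:laurent}. Then \eqref{eq:osc} has entire solutions $f_\pm\not\equiv0$ with the following property. If $m\in\CC$ and $\pi/5<\pm\theta<2\pi/5$, then $f_\pm$ and $f_\pm'$ decay exponentially at both ends of the line $m+e^{i\theta}\RR$.
\end{Proposition}

We deduce this from two lemmas, proved in \S\ref{S21} and \S\ref{S22}. In both, $v$ is a solution of \eqref{eq:u} such that
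\begin{equation}\label{eq:vasym}
v(x)=+\sqrt{x/6}+O(x^{-2})\qquad\text{as } x\to+\infty.
\end{equation}
The standard Lax pair of \eqref{eq:u}, in scalar form, is
\begin{align}
\psi_{xx}&=(\lambda+2v)\psi,\label{eq:L1}\\
\psi_\lambda&=2(v-\lambda)\psi_x-v'\psi.\label{eq:L2}
\end{align}
Let $\Lambda=\{\lambda\ne0:|\arg\lambda|<3\pi/5\}$. All powers are principal. We call a function $F$ \emph{admissible} if it is analytic in $\Lambda$ and, for some $C$ and all large $\lambda\in\Lambda$,
\begin{equation}\label{eq:adm}
|F(\lambda)|\le\exp\Bigl(\tfrac45\Re\lambda^{5/2}+C|\lambda|^{3/2}\Bigr).
\end{equation}

\begin{Lemma}\label{Lwkb}
For large $x_0$, the system \eqref{eq:L1}, \eqref{eq:L2} has an analytic solution $\psi$ without zeros on $[x_0,\infty)\times\Lambda$ such that $\psi(x_0,\cdot)$ and $\psi_x(x_0,\cdot)$ are admissible.
\end{Lemma}

\begin{Lemma}\label{Lres}
If $v$ has a pole with expansion \eqref{eq:laurent}, then \eqref{eq:osc} has an entire solution $f\not\equiv0$ such that $f$ and $f'$ are admissible.
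\end{Lemma}

\begin{proof}[Proof of Proposition \ref{Posc}]
Let $\omega=e^{\mp2\pi i/5}$ and $v(x)=\omega^2u(\omega x)$. Then $v$ solves \eqref{eq:u}, and \eqref{eq:uasym} gives \eqref{eq:vasym} because $\omega^{5/2}=-1$. The pole of $u$ with parameters $(a,b)$ becomes a pole of $v$ with parameters $(a/\omega,\omega b)$. Let $f$ be given by Lemma \ref{Lres} for this pole, and put $f_\pm(\lambda)=f(\omega^2\lambda)$. Since $\omega^5=1$,
\[
f_\pm''=\omega^4\bigl(4\omega^6\lambda^3-2a\omega\lambda-28\omega b\bigr)f_\pm=Vf_\pm .
\]
At the two ends of $m+e^{i\theta}\RR$, the argument of $\omega^2\lambda$ tends to $\theta\mp4\pi/5$ and to $\theta\pm\pi/5$. Both limits have absolute value in $(2\pi/5,3\pi/5)$. Hence far out on the line we have $\omega^2\lambda\in\Lambda$ and $\Re(\omega^2\lambda)^{5/2}\le-c|\lambda|^{5/2}$ with $c>0$. The decay now follows from \eqref{eq:adm}.
\end{proof}

\subsection{The Lax pair for large $x$ and proof of Lemma \ref{Lwkb}}\label{S21}
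We take for $\psi$ the decaying Liouville--Green solution of \eqref{eq:L1} (cf.\ \cite[Ch.~6]{Olver}). For $x>0$ and $\lambda\in\Lambda$ put
\[
p=\sqrt{2x/3},\qquad Q=\lambda+p,\qquad S=\tfrac65Q^{5/2}-2\lambda Q^{3/2},\qquad \Phi=Q^{-1/4}e^{-S}.
\]
Then $Q\in\Lambda$ and $|Q|\ge p\sin(2\pi/5)$. Using $pp'=1/3$ we find
\begin{equation}\label{eq:S}
S_x=Q^{1/2},\qquad S_\lambda=(p-2\lambda)Q^{1/2}.
\end{equation}
In particular $\Re S$ increases with $x$. The substitution $\psi=\Phi h$ turns \eqref{eq:L1} into
\[
(\Phi^2h_x)_x=R\,\Phi^2h,\qquad R=2v-p-\frac{5p'^2}{16Q^2}+\frac{p''}{4Q},
\]
and $R=O(x^{-2})$ uniformly in $\lambda\in\Lambda$. This equation is satisfied by any bounded solution of
\begin{equation}\label{eq:volterra}
h(x)=1+\int_x^\infty\frac{1-e^{2S(x)-2S(t)}}{2Q(t)^{1/2}}\,R(t)h(t)\,dt .
\end{equation}
The exponential has modulus at most $1$, so the kernel is $O(t^{-9/4})$, uniformly in $x\le t$ and $\lambda$. For large $x_0$ the right side of \eqref{eq:volterra} is therefore a contraction on the bounded continuous functions on $[x_0,\infty)\times\Lambda$ that are analytic in $\lambda$. By \eqref{eq:volterra} and its $x$-derivative, the fixed point satisfies
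\begin{equation}\label{eq:h}
h=1+O(x^{-5/4}),\qquad h_x=O\bigl(|Q|^{1/2}x^{-5/4}\bigr)
\end{equation}
uniformly in $\lambda$. We take $x_0$ so large that $|h-1|\le1/2$. Since $-S(x_0,\lambda)=\frac45\lambda^{5/2}+O(|\lambda|^{3/2})$ for large $\lambda$, the functions $\psi(x_0,\cdot)$ and $\psi_x(x_0,\cdot)$ are admissible. Being the solution of \eqref{eq:L1} with these initial values, $\psi$ is analytic in both variables.

It remains to prove \eqref{eq:L2}, that is, the vanishing of
\begin{equation}\label{eq:chi}
\chi=\psi_\lambda-2(v-\lambda)\psi_x+v'\psi .
\end{equation}
Because $v$ solves \eqref{eq:u}, $\chi$ is again a solution of \eqref{eq:L1}; see \S\ref{A1}. We fix $\lambda$ and let $x\to+\infty$. By Taylor's formula on $[x,x+1]$,
\begin{equation}\label{eq:landau}
F\to0\ \text{ and }\ F''\to0\qquad\text{imply}\qquad F'\to0 .
\end{equation}
As $v''=6v^2-x=O(x^{-3/2})$, this applies to $F=v-p/2$ and gives $v'\to0$. Cauchy's estimate and \eqref{eq:h} give $h_\lambda=O(x^{-5/4})$. Thus, by \eqref{eq:S} and \eqref{eq:h},
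\[
\frac{\psi_x}{\psi}=-Q^{1/2}+O(x^{-1}),\qquad
\frac{\psi_\lambda}{\psi}=-(p-2\lambda)Q^{1/2}+O(x^{-1/2}),
\]
and therefore
\[
\chi/\psi=(2v-p)Q^{1/2}+v'+O(x^{-1/2})\longrightarrow0 .
\]
Since $S\sim\frac65p^{5/2}$, the functions $\psi$, $\psi_x$ and $\chi$ decay faster than any power of $x$. By \eqref{eq:L1} and \eqref{eq:landau}, $\chi_x\to0$ as well. The Wronskian of $\psi$ and $\chi$ is constant, so it is zero. Hence $\chi/\psi$ does not depend on $x$, and $\chi=0$. \qed

\subsection{Passage to the pole and proof of Lemma \ref{Lres}}\label{S22}
As in \cite{Masoero}, $f$ will be the residue of $\psi$ at $x=a$. Fix a small circle around $a$, and a path from $x_0$ to this circle that avoids the poles of $v$. Continue $\psi$ along them as a solution of \eqref{eq:L1}. It remains analytic in $(x,\lambda)$, so \eqref{eq:L2} continues to hold.

The point $a$ is a regular singular point of \eqref{eq:L1} with exponents $-1$ and $2$. The calculation in \S\ref{A2} shows that no logarithm occurs, that
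\begin{equation}\label{eq:psiexp}
\psi=f(\lambda)\Bigl(\frac1\tau-\frac{\lambda\tau}2\Bigr)+g(\lambda)\tau^2+O(\tau^3),
\end{equation}
with $\psi$ determined by $f$ and $g$, and that \eqref{eq:L2} implies
\begin{equation}\label{eq:fg}
f'=6g,\qquad 6g'=Vf .
\end{equation}
So $f$ solves \eqref{eq:osc} in $\Lambda$, and therefore extends to an entire solution. If $f\equiv0$, then $g\equiv0$ and $\psi\equiv0$, which is not the case.

On the path and the circle, the coefficient in \eqref{eq:L1} is $O(|\lambda|)$ for large $\lambda$. By Gronwall's inequality, $|\psi|+|\psi_x|$ there is at most $e^{C|\lambda|}$ times its value at $x_0$. This factor is absorbed by the last term in \eqref{eq:adm}. Since $f$ and $g$ are Cauchy integrals of $\psi$ over the circle, $f$ and $f'=6g$ are admissible. \qed

\section{Analysis of the oscillator on two lines}\label{S3}

For $k>0$ and $|\varphi|<\pi/15$ define
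\begin{equation}\label{eq:par}
\zeta=\frac{k^4}{24}e^{12i\varphi},\qquad
\theta_\pm=\varphi\pm\frac\pi3,\qquad
\sigma_\pm=\sin\Bigl(\frac\pi3\mp5\varphi\Bigr).
\end{equation}
Then $\sigma_\pm>0$ and $\pi/5<\pm\theta_\pm<2\pi/5$. As $k$ and $\varphi$ vary, $\zeta$ runs over exactly the sector $|\arg\zeta|<4\pi/5$.

\begin{Proposition}\label{Pineq}
Let $a$ be a pole of $u$, and put $d_\pm=\Im\bigl[e^{-2i\theta_\pm}(a-\zeta)\bigr]$. For all $k>0$ and $|\varphi|<\pi/15$,
\begin{equation}\label{eq:main}
\frac{d_+^2}{\sigma_+}+\frac{d_-^2}{\sigma_-}\ \ge\ k^3(\sigma_++\sigma_-).
\end{equation}
\end{Proposition}

\begin{proof}
Let
\[
m=-\frac{k^2}{12}e^{6i\varphi},\qquad K=\Im\bigl[e^{-3i\varphi}V(m)\bigr].
\]
Then $6m^2=\zeta$, so $V'(m)=-2(a-\zeta)$. Fix a sign, write $\theta=\theta_\pm$, and put $w(r)=f_\pm(m+re^{i\theta})$ for $r\in\RR$. By Proposition \ref{Posc}, $w\not\equiv0$, and $w$ and $w'$ decay exponentially. We normalize $w$ by $\int|w|^2=1$; all integrals are over $\RR$.

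Multiply the equation $w''=e^{2i\theta}V(m+re^{i\theta})w$ by $e^{-5i\theta}\overline w$, integrate by parts, and expand $V$ at $m$. The result is
\begin{equation}\label{eq:energy}
e^{-5i\theta}\!\int|w'|^2+\int\Bigl[e^{-3i\theta}V(m)-2e^{-2i\theta}(a-\zeta)r+12me^{-i\theta}r^2+4r^3\Bigr]|w|^2=0 .
\end{equation}
From \eqref{eq:par},
\[
e^{-3i\theta}=-e^{-3i\varphi},\qquad
e^{-5i\theta}=e^{-i(5\varphi\mp\pi/3)},\qquad
12me^{-i\theta}=-k^2e^{i(5\varphi\mp\pi/3)}.
\]
The last two numbers have imaginary parts $\pm\sigma_\pm$ and $\pm k^2\sigma_\pm$. The imaginary part of \eqref{eq:energy} therefore reads
\begin{align*}
\pm K&=\sigma_\pm\int\bigl(|w'|^2+k^2r^2|w|^2\bigr)\mp2d_\pm\int r|w|^2\\
&=\sigma_\pm\int\bigl(|w'|^2+k^2(r-r_0)^2|w|^2\bigr)-\frac{d_\pm^2}{k^2\sigma_\pm},
\end{align*}
where $r_0=\pm d_\pm/(k^2\sigma_\pm)$. The last integral equals $k+\int|w'+k(r-r_0)w|^2$, so it is at least $k$. We have shown that
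\[
K\ge k\sigma_+-\frac{d_+^2}{k^2\sigma_+}\qquad\text{and}\qquad
-K\ge k\sigma_--\frac{d_-^2}{k^2\sigma_-}.
\]
Adding these gives \eqref{eq:main}.
\end{proof}

\section{End of proof of Theorem \ref{Thm1}}\label{S4}

Let $a$ be a pole of $u$.

\subsection{The disk}
Take $\varphi=0$ and $k=\sqrt6$, so that $\zeta=3/2$ and $\sigma_\pm=\sqrt3/2$. If $a-\frac32=\alpha+i\beta$ with $\alpha,\beta$ real, then $d_\pm=\mp\frac{\sqrt3}2\alpha-\frac12\beta$, and \eqref{eq:main} becomes
\[
\alpha^2+\tfrac13\beta^2\ge6^{3/2}.
\]
Hence $|a-\frac32|\ge6^{3/4}$. This exceeds $\frac{23}6$, because $6^7=279936>279841=23^4$. It follows that $|a|>\frac{23}6-\frac32=\frac73$.

\subsection{The closed sector}
Since $|d_\pm|\le|a-\zeta|$, \eqref{eq:main} implies
\begin{equation}\label{eq:disks}
|a-\zeta|^2\ge k^3\sigma_+\sigma_->0 .
\end{equation}
If $|\arg a|<4\pi/5$, we can choose $\zeta=a$, a contradiction. If $\arg a=\pm4\pi/5$, take $k=(24|a|)^{1/4}$ and $\varphi=\pm(\pi/15-\delta)$ with small $\delta>0$. Then $\zeta=ae^{\mp12i\delta}$, and \eqref{eq:disks} gives
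\[
144|a|^2\delta^2\ \ge\ k^3\sin(5\delta)\,\sin\Bigl(\frac{2\pi}3-5\delta\Bigr),
\]
which fails as $\delta\to0$.

Thus $u$ has no pole with $|x|\le7/3$ or with $|\arg x|\le4\pi/5$. Returning to $z=e^{i\pi/5}x$ we obtain Theorem \ref{Thm1}. \qed

\section{Appendix: Two calculations with the Lax pair}

\subsection{Compatibility}\label{A1}
Let $P=\lambda+2v$, $A=2(v-\lambda)$ and $L=\partial_x^2-P$, and suppose that $L\psi=0$. Differentiation in $\lambda$ gives $L\psi_\lambda=\psi$. Also
\[
L\bigl(A\psi_x-\tfrac12A_x\psi\bigr)=\bigl(2A_xP+AP_x-\tfrac12A_{xxx}\bigr)\psi=(12vv'-v''')\psi=\psi,
\]
where the last step is the derivative of \eqref{eq:u}. So the function \eqref{eq:chi} satisfies $L\chi=0$.

\subsection{Expansion at a pole}\label{A2}
Write $v=\sum_jv_j\tau^j$ as in \eqref{eq:laurent}. A series $\sum_{n\ge-1}c_n\tau^n$ solves \eqref{eq:L1} if and only if
\[
(n+1)(n-2)c_n=\lambda c_{n-2}+\tfrac a5c_{n-4}+\tfrac13c_{n-5}+2bc_{n-6}+\cdots
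\]
for all $n$. This gives $c_0=0$, so the condition at $n=2$ holds automatically. Hence $c_{-1}=f$ and $c_2=g$ are free, and by Frobenius' theory every solution of \eqref{eq:L1} is a convergent series of this form. The recurrence also gives
\[
c_1=-\frac\lambda2f,\qquad
c_3=\Bigl(\frac a{20}-\frac{\lambda^2}8\Bigr)f,\qquad
c_5=\frac1{18}\Bigl(2b-\frac{a\lambda}{20}-\frac{\lambda^3}8\Bigr)f,
\]
which proves \eqref{eq:psiexp}. The right side of \eqref{eq:L2} is
\[
\sum_{j,n}(2n-j)v_jc_n\tau^{n+j-1}-2\lambda\sum_nnc_n\tau^{n-1}.
\]
Comparing the coefficients of $\tau^{-1}$ and of $\tau^2$ in \eqref{eq:L2}, we get $f'=6g$ and
\[
g'=12c_5-6bf-6\lambda c_3=\Bigl(\frac23\lambda^3-\frac13a\lambda-\frac{14}3b\Bigr)f .
\]
This is \eqref{eq:fg}.

\end{document}
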